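\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Wm}{W^{mem}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short derivation of the effective energy\\ of nematic elastomer membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cesana, Plucinsky and Bhattacharya showed that the energy of a thin incompressible sheet of nematic elastomer, Frank elasticity included, $\Gamma$-converges to a membrane energy with four explicit regimes. We give a short, self-contained proof of both the limit and the formula. The lower bound comes from one algebraic identity. The upper bound comes from one lamination, applied twice, which produces wrinkles and stripe domains together. The density of immersions, on which the recovery sequence depends, is proved with an explicit loop in the punctured plane. No theorem on relaxation, dimension reduction or approximation by immersions is assumed.
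\end{abstract}

\tableofcontents

\section{Introduction}

A nematic elastomer is a rubber whose polymer chains carry rod-like molecules. The rods align along a director, and the network lengthens in that direction. Since the director is free to turn, the material can lower its energy by forming fine stripes of alternating shear \cite{WT}. DeSimone and Dolzmann \cite{DD} computed the resulting effective energy in bulk, for the model of Bladon, Terentjev and Warner \cite{BTW}. A thin sheet can also lower its energy by wrinkling, as described for ordinary materials by Pipkin \cite{P86} and by Le Dret and Raoult \cite{LR}.

Cesana, Plucinsky and Bhattacharya \cite{CPB} found the theory that accounts for both mechanisms. They identified the $\Gamma$-limit of the three-dimensional energy as the thickness vanishes \cite[Theorem 4.1]{CPB}, and they computed its density \cite[Theorem 5.1]{CPB}. Their proof of the limit takes the lower bound and the basic approximating sequence from the incompressible membrane theorem of Conti and Dolzmann \cite{CD}, and then builds a director field adapted to a triangulation. Their proof of the formula first computes the unrelaxed planar energy, which has three branches, and then compares each branch with a polyconvex candidate, region by region.

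The main obstacle in such limits is that a recovery sequence must satisfy a pointwise constraint on the determinant. One therefore has to approximate an arbitrary midsurface by immersions. For the constraint $\det>0$, Anza Hafsa and Mandallena \cite{AM08} do this with a density theorem of Gromov and Eliashberg \cite{GE}. The same theorem underlies the recent work on fractured membranes \cite{ARS,MR}. The Young measure approach of \cite{NPP} combines approximation by immersions with an origami construction.

The goal of this paper is to prove the two theorems of \cite{CPB}, under the same hypotheses, directly from the model. They appear below as Theorems \ref{th:limit} and \ref{th:qc}. We go straight from the bulk energy to the explicit membrane energy $\Wm$, and never compute the unrelaxed planar energy. Three observations make this possible.

First, the identity (\ref{eq:identity}) shows at once that $\Wm$ lies below the bulk energy and that it is a maximum of weakly lower semicontinuous integrands. Second, stripes and wrinkles can be laminated along the same direction, in such a way that the areal stretch does not drop anywhere on the laminate segment. Smoothing and cutting off the laminate therefore keeps an immersion an immersion, and no triangulation is needed. Third, $\Wm$ is finite and continuous, so we may pass to an immersion \emph{before} laminating, with no control of how degenerate it is. Plain $H^1$ density then suffices, and it follows from the explicit loop (\ref{eq:loop}). Beyond this we use only the inequality of Poincar\'e, Rellich's theorem, smooth approximation, the implicit function theorem and, once, Vitali's covering theorem.

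Several ideas are borrowed. Polyconvex bounds in terms of the largest stretch and the areal stretch, and the laminates for stripes and wrinkles taken separately, are in \cite{DD,CPB}. Describing a relaxed energy through monotonicity in the strain goes back to Pipkin \cite{P86,P94} and, for nematic elastomers, to \v{S}ilhav\'y \cite{S}. Lemma \ref{lem:dense} is a case of the theorem of \cite{GE}; see also \cite[Proposition 4.1]{CD}. Its proof uses convex integration \cite{G} in the form given by Theilli\`ere \cite{T}. Using an exponential to avoid zeros while prescribing a period is familiar from Gunning and Narasimhan \cite{GN}, although we have not seen the formula (\ref{eq:loop}) elsewhere. Lemma \ref{lem:thick} is the incompressible extension of \cite{CD}, and the pyramids in Section \ref{sec:eff} are a device from \cite{F,AM11}. We prove all of these in the form needed. Our argument exploits the nematic energy and does not replace \cite{CD} for general densities. We also do not revisit the results of \cite{CPB} on Young measures and stress.

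The paper is arranged as follows. Section \ref{sec:pre} collects notation and standard facts, and Section \ref{sec:model} recalls the model. Section \ref{sec:mem} derives the membrane limit from two properties of $\Wm$. Section \ref{sec:eff} establishes these properties and identifies $\Wm$ as a quasiconvex envelope.

\section{Preliminaries}\label{sec:pre}

Throughout, $\omega\subset\R^2$ is a bounded Lipschitz domain, $\Omega=\omega\times(-\frac12,\frac12)$ and $Y=(0,1)^2$. Points of $\Omega$ are written $x=(x',x_3)$, and $\nabla'$ is the gradient in $x'$. We identify functions on $\omega$ with functions on $\Omega$ that do not depend on $x_3$. A function is \emph{smooth} on $\bar\omega$ if it is $C^\infty$ near $\bar\omega$. An \emph{immersion} is a smooth map $u:\bar\omega\to\R^3$ whose gradient has rank two at every point of $\bar\omega$.

For $F=(F_1|F_2)\in\R^{3\times2}$, let $\lambda(F)$ be the largest singular value, and set
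\[
N(F)=F_1\times F_2,\qquad \delta(F)=|N(F)|,\qquad \Lambda(F)=(\lambda(F),\delta(F)).
\]
If $F\ne0$, the other singular value is $\delta/\lambda$. Hence $\delta\le\lambda^2$ and $|F|^2=\lambda^2+\delta^2/\lambda^2$. A function $g$ on $\R^{3\times2}$ is quasiconvex if $g(F)\le\int_Y g(F+\nabla\phi)$ for all $F$ and all $\phi\in W^{1,\infty}_0(Y,\R^3)$.

We record three standard facts.

\begin{enumerate}[(P1)]
\item A measurable map from $\omega$ into a compact convex set containing $0$ is an a.e.\ limit of $C_c^\infty(\omega)$ maps into the same set. To see this, cut off and mollify.

\item We have $|Ff|=\lambda(F)$ for $f=(\cos\vartheta,\sin\vartheta)$ with $2\vartheta=\arg(|F_1|^2-|F_2|^2+2iF_1\cdot F_2)$, where $\arg0=0$. Thus a direction of largest stretch is given by a bounded Borel angle $\vartheta(F)$.

\item If $y_k\rightharpoonup y$ in $H^1(\Omega,\R^3)$ and $b\in C_c^\infty(\omega,\R^3)$, then $\int_\Omega b\cdot N(\nabla'y_k)\to\int_\Omega b\cdot N(\nabla'y)$. This follows from the distributional identity
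\[
2N(\nabla'y)=\partial_1(y\times\partial_2y)-\partial_2(y\times\partial_1y)
\]
and Rellich's theorem. The same identity gives $\int_YN(F+\nabla\phi)=N(F)$ for $\phi\in W_0^{1,\infty}(Y,\R^3)$.
\end{enumerate}

\section{Model of nematic elastomers}\label{sec:model}

Fix a shear modulus $\mu>0$ and an anisotropy parameter $r\ge1$. For a director $n\in\mathbb S^2$, let $\ell=r^{-1/3}(I+(r-1)n\otimes n)$. The entropic energy of $A\in\R^{3\times3}$ with $\det A=1$ is
\begin{equation}\label{eq:We}
W^e(A,n)=\frac\mu2\bigl(|\ell^{-1/2}A|^2-3\bigr)
=\frac\mu2\Bigl(r^{1/3}\Bigl(|A|^2-\frac{r-1}r|A^Tn|^2\Bigr)-3\Bigr),
\end{equation}
and $W^e(A,n)=+\infty$ if $\det A\neq1$. In particular,
\begin{equation}\label{eq:coercive}
W^e(A,n)\ge\frac\mu2\bigl(r^{-2/3}|A|^2-3\bigr).
\end{equation}
The unrelaxed planar energy is
\[
W_{2D}(F)=\inf\{W^e((F|c),n):c\in\R^3,\ n\in\mathbb S^2\},\qquad F\in\R^{3\times2}.
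\]
We need only one competitor in this infimum. Let $F$ have rank two, let $f$ be as in (P2), and put $c_F=N(F)/\delta^2$ and $n_F=Ff/\lambda$. Then $A=(F|c_F)$ satisfies $\det A=1$, $|A|^2=|F|^2+\delta^{-2}$ and $|A^Tn_F|=\lambda$. Therefore
\begin{equation}\label{eq:phi}
W_{2D}(F)\le W^e((F|c_F),n_F)=\varphi(\lambda,\delta)
:=\frac\mu2\Bigl(r^{1/3}\Bigl(\frac{\lambda^2}r+\frac{\delta^2}{\lambda^2}+\frac1{\delta^2}\Bigr)-3\Bigr).
\end{equation}

\section{Membrane theory}\label{sec:mem}

\subsection{Framework}

Consider a sheet of thickness $h$ with Frank modulus $\kappa_h$. Rescale it to $\Omega$ and write $\nabla_h=(\nabla'\,|\,h^{-1}\partial_3)$. For $y\in H^1(\Omega,\R^3)$ and $n\in W^{1,1}(\Omega,\mathbb S^2)$, the energy per unit thickness is
\[
\tilde{\mathcal I}^h(y,n)=\int_\Omega\Bigl(W^e(\nabla_hy,n)+\kappa_h|(\nabla_hn)\adj\nabla_hy|^2\Bigr)dx,
\]
with the value $+\infty$ if $(\nabla_hn)\adj\nabla_hy\notin L^2$. Here $\adj$ is the adjugate matrix. Since $(\nabla_hn)\adj\nabla_hy=h^{-1}(\nabla n)\adj\nabla y$, this is the functional of \cite{CPB}. We set
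\[
\mathcal I^h(y)=\inf\{\tilde{\mathcal I}^h(y,n):n\in W^{1,1}(\Omega,\mathbb S^2)\}.
\]

\subsection{The membrane limit}

The set $\{0\le\delta\le\lambda^2\}$ of possible values of $\Lambda$ is covered by the liquid, wrinkling, microstructure and solid regions
\begin{align*}
\mathcal L&=\{\lambda\le r^{1/3},\ \delta\le r^{1/6}\},&
\mathcal W&=\{\lambda>r^{1/3},\ \delta<\lambda^{1/2}\},\\
\mathcal M&=\{\delta>r^{1/6},\ \delta>r^{-1/2}\lambda^2\},&
\mathcal S&=\{0<\lambda^{1/2}\le\delta\le r^{-1/2}\lambda^2\}.
\end{align*}
With $(\lambda,\delta)=\Lambda(F)$, define
\begin{equation}\label{eq:Wmem}
\Wm(F)=\frac\mu2\begin{cases}
0&\text{on }\mathcal L,\\
r^{1/3}(\lambda^2/r+2/\lambda)-3&\text{on }\mathcal W,\\
r^{1/3}(2\delta/r^{1/2}+1/\delta^2)-3&\text{on }\mathcal M,\\
r^{1/3}(\lambda^2/r+\delta^2/\lambda^2+1/\delta^2)-3&\text{on }\mathcal S.
\end{cases}
\end{equation}

\begin{theorem}\label{th:limit}
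Let $\kappa_h\ge0$ with $\kappa_h\to0$ as $h\to0$. In the weak topology of $H^1(\Omega,\R^3)$, the functionals $\mathcal I^h$ are equicoercive up to translations and $\Gamma$-converge to
\[
\mathcal J(y)=\begin{cases}\int_\omega\Wm(\nabla'y)\,dx'&\text{if }\partial_3y=0,\\ +\infty&\text{otherwise.}\end{cases}
\]
That is, as $h\to0$:
\begin{enumerate}[(i)]
\item if $\mathcal I^h(y_h)\le C$, then a subsequence of $y_h-|\Omega|^{-1}\int_\Omega y_h$ converges weakly to some $y$ with $\partial_3y=0$;
\item if $y_h\rightharpoonup y$, then $\liminf\mathcal I^h(y_h)\ge\mathcal J(y)$;
\item for every $y$ there are $y_h\rightharpoonup y$ with $\limsup\mathcal I^h(y_h)\le\mathcal J(y)$.
\end{enumerate}
\end{theorem}

The formula (\ref{eq:Wmem}) enters only through the next two lemmas. They are proved in Section \ref{sec:eff}, independently of the rest of this section.

\begin{lemma}\label{lem:max}
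On the compact convex set $K=\{(\theta,\eta):0\le\eta^3\le\theta\le1\}$, define
\[
\alpha=\frac\mu2r^{-2/3}(1-\theta^2)\ge0,\qquad
\beta=\mu r^{-1/6}(\theta-\eta^3)\ge0,\qquad
\gamma=\frac{3\mu}2(\eta^2-1).
\]
Then, for every $F\in\R^{3\times2}$,
\[
\Wm(F)=\max_K\bigl\{\alpha\lambda(F)^2+\beta\delta(F)+\gamma\bigr\}\le W_{2D}(F),
\]
and a maximizer can be chosen to depend continuously on $F$. In particular, $\Wm$ is continuous and $0\le\Wm(F)\le C(1+|F|^2)$.
\end{lemma}

\begin{lemma}\label{lem:relax}
For every immersion $u$ and every $\eps>0$ there is an immersion $v$ with $v-u\in C_c^\infty(\omega,\R^3)$, $|v-u|<\eps$ and
\[
\int_\omega\varphi(\Lambda(\nabla v))<\int_\omega\Wm(\nabla u)+\eps.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:limit}]
By (\ref{eq:coercive}), bounded energy implies $\|\nabla'y_h\|_{L^2}\le C$ and $\|\partial_3y_h\|_{L^2}\le Ch$. Poincar\'e's inequality gives (i).

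For (ii) we may assume that the lower limit is finite, so that $\partial_3y=0$. Let $F=\nabla'y$. Choose measurable fields on $\omega$ as follows: a maximizer $(\theta,\eta)\in K$ for $F$, a unit vector $f$ with $|Ff|=\lambda(F)$, and a vector $\nu$ with $|\nu|\le1$ and $\nu\cdot N(F)=\delta(F)$. Approximate $(\theta,\eta)$ and $\nu$ by $(\theta_j,\eta_j)$ and $\nu_j$ as in (P1), and let $\alpha_j,\beta_j,\gamma_j$ be the corresponding coefficients. The Frank term is non-negative, so Lemma \ref{lem:max} yields
\[
\mathcal I^h(y_h)\ge\int_\Omega\Bigl(\alpha_j|(\nabla'y_h)f|^2+\beta_j\nu_j\cdot N(\nabla'y_h)+\gamma_j\Bigr)dx.
\]
The first term is weakly lower semicontinuous by convexity, and the second converges by (P3). Hence
\[
\liminf_{h\to0}\mathcal I^h(y_h)\ge\int_\omega\Bigl(\alpha_j\lambda(F)^2+\beta_j\nu_j\cdot N(F)+\gamma_j\Bigr)dx'.
\]
By dominated convergence, the right side tends to $\mathcal J(y)$ as $j\to\infty$.

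Assertion (iii) is trivial if $\partial_3y\ne0$. Otherwise it follows from Proposition \ref{prop:rec}.
\end{proof}

\subsection{Construction of the recovery sequence}

\begin{proposition}\label{prop:rec}
For every $y\in H^1(\omega,\R^3)$ there are smooth $y_h:\bar\Omega\to\R^3$ and $n_h:\bar\Omega\to\mathbb S^2$ such that $y_h\rightharpoonup y$ in $H^1(\Omega,\R^3)$ and $\limsup_{h\to0}\tilde{\mathcal I}^h(y_h,n_h)\le\mathcal J(y)$.
\end{proposition}

We replace $y$ by an immersion, laminate it, and then thicken it. The first and last operations are provided by the following lemmas.

\begin{lemma}\label{lem:dense}
Immersions are dense in $H^1(\omega,\R^3)$.
\end{lemma}

\begin{lemma}\label{lem:thick}
Let $u$ be an immersion and $c=c_{\nabla u}$. For small $h$ there are smooth maps $y_h:\bar\Omega\to\R^3$ with $\det\nabla_hy_h=1$ such that $y_h\to u$ and $\nabla_hy_h\to(\nabla u|c)$ uniformly.
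\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
Fix $j\in\mathbb N$. Since $\Wm$ is continuous with quadratic growth, $\mathcal J$ is strongly continuous on $H^1(\omega,\R^3)$. So Lemmas \ref{lem:dense} and \ref{lem:relax} give an immersion $u$ with
\[
\|u-y\|_{L^2}<1/j,\qquad\int_\omega\varphi(\Lambda(\nabla u))<\mathcal J(y)+1/j.
\]
By (P1), the angle $\vartheta(\nabla u)$ of (P2) is an a.e.\ limit of smooth angles. If $f_k$ are the corresponding unit vectors, then the smooth directors $(\nabla u)f_k/|(\nabla u)f_k|$ converge a.e.\ to $n_{\nabla u}$. By (\ref{eq:phi}) and bounded convergence, one of them, say $n^j$, satisfies
\[
\int_\omega W^e((\nabla u|c_{\nabla u}),n^j)<\mathcal J(y)+1/j.
\]
Let $y^j_h$ be the maps of Lemma \ref{lem:thick}. Both $\nabla_hn^j=(\nabla'n^j|0)$ and $\nabla_hy_h^j$ stay bounded as $h\to0$, so the Frank term is $O(\kappa_h)$. Consequently there is $h_j>0$ such that
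\[
\|y_h^j-y\|_{L^2}<1/j,\qquad\tilde{\mathcal I}^h(y^j_h,n^j)<\mathcal J(y)+1/j\qquad\text{for all }h\le h_j.
\]
We may take $h_j$ strictly decreasing to $0$. Set $(y_h,n_h)=(y^j_h,n^j)$ for $h_{j+1}<h\le h_j$. Then $y_h\to y$ in $L^2$, and (\ref{eq:coercive}) shows that the convergence is also weak in $H^1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Part 1. Let $w:\bar\omega\to\C$ be smooth and $\eps>0$. We construct a smooth, \emph{nowhere vanishing} function $z:\bar\omega\times\R\to\C$, $2\pi$-periodic in its second variable $t$, such that
\begin{equation}\label{eq:loopprop}
\frac1{2\pi}\int_0^{2\pi}z(x,t)\,dt=w(x),\qquad\int_\omega\max_t|z(x,t)-w(x)|^2dx<\eps.
\end{equation}
Take smooth real functions $\vartheta_j\to\arg w$ a.e., and put $w_j=(|w|^2+1/j)^{1/2}e^{i\vartheta_j}$. Then $w_j$ is smooth and has no zeros, $|w/w_j|\le1$, and $w_j\to w$ a.e. Fix $\rho\in(0,1)$ with $\rho^2\int_\omega|w|^2<\eps$, and define
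\begin{equation}\label{eq:loop}
z_j=w_j\,\bigl(1+\rho e^{-it}\bigr)\exp\Bigl(\frac{w/w_j-1}{\rho}\,e^{it}\Bigr).
\end{equation}
None of the three factors vanishes. Expanding the exponential in powers of $e^{it}$, we find that the mean of $z_j$ over $t$ is $w_j(1+(w/w_j-1))=w$.

The exponential is bounded by $e^{2/\rho}$. At almost every point where $w\ne0$ it tends to $1$, uniformly in $t$. Where $w=0$ we have $w_j\to0$. Thus $\max_t|z_j-w|\to\rho|w|$ boundedly and a.e., and $z=z_j$ satisfies (\ref{eq:loopprop}) for large $j$.

Part 2. It suffices to approximate a smooth map $u$. Let $a,b:\bar\omega\to\R^3$ be smooth and $l\in\{1,2\}$, and let $w$ and $z$ be as in Part 1. The function $Z(x,t)=\int_0^t(z(x,\tau)-w(x))\,d\tau$ is smooth and periodic in $t$. Put
\[
u_k(x)=u(x)+\frac1k\Bigl(\re Z(x,kx_l)\,a(x)+\im Z(x,kx_l)\,b(x)\Bigr).
\]
Uniformly on $\bar\omega$, and with $z$ evaluated at $(x,kx_l)$, we have
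\[
\partial_lu_k=\partial_lu+\re(z-w)\,a+\im(z-w)\,b+O(1/k).
\]
The map itself and its other partial derivative change by $O(1/k)$. Hence $\limsup_k\|u_k-u\|_{H^1}^2\le\eps\max(|a|^2+|b|^2)$, which is as small as we please. We use this construction twice. Let $e_1,e_2,e_3$ be the standard basis of $\R^3$.

First take $l=1$, $a=e_1$, $b=e_2$ and $w=\partial_1u\cdot e_1+i\,\partial_1u\cdot e_2$. The first two components of $\partial_1u_k$ are $(\re z,\im z)+O(1/k)$, and $\min|z|>0$ by compactness. After replacing $u$ by $u_k$ with $k$ large, we may therefore assume that $e_3\times\partial_1u$ has no zeros.

Now take $l=2$, $a=e_3\times\partial_1u$ and $b=e_3$. The vectors $\partial_1u,a,b$ form a basis at each point, so
\[
\partial_2u=\sigma\,\partial_1u+(\re w)\,a+(\im w)\,b
\]
for smooth functions $\sigma:\bar\omega\to\R$ and $w:\bar\omega\to\C$. With this $w$,
\[
\nabla u_k=\bigl(\partial_1u\,\big|\,\sigma\,\partial_1u+(\re z)\,a+(\im z)\,b\bigr)+O(1/k).
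\]
As $(x,t)$ varies, the matrix on the right ranges over a compact set. It always has rank two, because $z\ne0$. So $u_k$ is an immersion for large $k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:thick}]
Let $d(x',\tau)=\det(\nabla u+\tau\nabla c\,|\,c)$, so that $d(x',0)=1$. By the implicit function theorem and compactness, the equation
\[
\int_0^{\psi}d(x',\tau)\,d\tau=x_3
\]
defines a smooth function $\psi(x',x_3)$ near $\bar\omega\times\{0\}$ with $\psi(x',0)=0$. It satisfies $d(x',\psi)\,\partial_3\psi=1$. For $v=u+\psi c$ we have
\[
\nabla v=\bigl(\nabla u+\psi\nabla c+c\otimes\nabla'\psi\,\big|\,(\partial_3\psi)\,c\bigr).
\]
Thus $\det\nabla v=d(x',\psi)\,\partial_3\psi=1$, and $\nabla v=(\nabla u|c)$ on $x_3=0$. Take $y_h(x)=v(x',hx_3)$, for which $\nabla_hy_h(x)=\nabla v(x',hx_3)$.
\end{proof}

\section{Effective energy}\label{sec:eff}

\subsection{The quasiconvex envelope}

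\begin{theorem}\label{th:qc}
For every $F\in\R^{3\times2}$,
\[
W_{2D}^{qc}(F):=\inf\Bigl\{\int_YW_{2D}(F+\nabla\phi):\phi\in W^{1,\infty}_0(Y,\R^3)\Bigr\}=\Wm(F).
\]
Moreover, $\Wm$ is the largest quasiconvex function below $W_{2D}$.
\end{theorem}

\begin{proof}
Choose constant $(\theta,\eta)$, $f$ and $\nu$ for $F$ as in the proof of Theorem \ref{th:limit}(ii). By Lemma \ref{lem:max}, Jensen's inequality and (P3),
\[
\int_Y\Wm(F+\nabla\phi)\ge\int_Y\Bigl(\alpha|(F+\nabla\phi)f|^2+\beta\nu\cdot N(F+\nabla\phi)+\gamma\Bigr)\ge\Wm(F).
\]
So $\Wm$ is a quasiconvex function below $W_{2D}$. Every such function lies below $W_{2D}^{qc}$, by definition. It remains to prove that $W_{2D}^{qc}(F)\le\Wm(F)$.

If $F$ has rank two, this follows from (\ref{eq:phi}) and Lemma \ref{lem:relax}, applied with $\omega=Y$ and $u(x)=Fx$.

For rank one and then rank zero, we argue by descending induction. Choose a vector $m$ outside the range of $F$, and a square $D$ whose inner unit normals $g_1,\dots,g_4$ lie outside the range of $F^T$. For $\eps>0$, each matrix $G_i=F+\eps m\otimes g_i$ has rank one higher than $F$. The pyramid $\eps\dist(x,\partial D)\,m$ has gradient $G_i-F$ on the $i$th of four triangles of equal area. By Vitali's theorem, we can fill $Y$, up to a null set, with disjoint scaled translates of $D$, each carrying its pyramid. In the same way we fill each triangle of type $i$ with scaled translates of $Y$, on which we add a rescaled, nearly optimal test function for $G_i$. Only four test functions are involved, so the sum belongs to $W_0^{1,\infty}(Y,\R^3)$. This shows that
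\[
W_{2D}^{qc}(F)\le\frac14\sum_{i=1}^4W_{2D}^{qc}(G_i)\le\frac14\sum_{i=1}^4\Wm(G_i).
\]
Now let $\eps\to0$ and use the continuity of $\Wm$.
\end{proof}

It remains to prove Lemmas \ref{lem:max} and \ref{lem:relax}.

\subsection{Step 1: One formula for the four regions}

In the variables $p=r^{-1/3}\lambda$ and $q=r^{-1/6}\delta$, we have
\[
\varphi=\frac\mu2\Bigl(p^2+\frac{q^2}{p^2}+\frac1{q^2}-3\Bigr),\qquad\mathcal S=\{0<\sqrt p\le q\le p^2\}.
\]
Define
\[
\bar p=\max\{1,p,\sqrt q\},\qquad\bar q=\max\{q,\sqrt{\bar p}\},\qquad(\bar\lambda,\bar\delta)=(r^{1/3}\bar p,\,r^{1/6}\bar q).
\]
These definitions show that $(\bar\lambda,\bar\delta)$ is the least point of $\mathcal S$ above $(\lambda,\delta)$, in the componentwise order. Its values are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
&\mathcal L&\mathcal W&\mathcal M&\mathcal S\\ \hline
(p,q)&p,q\le1&p>\max\{1,q^2\}&q>\max\{1,p^2\}&0<\sqrt p\le q\le p^2\\
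(\bar p,\bar q)&(1,1)&(p,\sqrt p)&(\sqrt q,q)&(p,q)
\end{array}
\end{equation}
Substituting them in $\varphi$ reproduces the four lines of (\ref{eq:Wmem}). Thus
\begin{equation}\label{eq:one}
\Wm(F)=\varphi(\bar\lambda,\bar\delta).
\end{equation}

\subsection{Step 2: Lower bound}

\begin{proof}[Proof of Lemma \ref{lem:max}]
For $(\theta,\eta)\in K$, let
\[
L(p,q)=(1-\theta^2)p^2+2(\theta-\eta^3)q+3\eta^2.
\]
Then $\alpha\lambda^2+\beta\delta+\gamma=\frac\mu2(L(p,q)-3)$, and $L$ is non-decreasing in $p,q\ge0$. For positive numbers with $s_1s_2s_3=1$, expansion gives the identity
\begin{equation}\label{eq:identity}
s_1^2+s_2^2+s_3^2=L(s_1,s_1s_2)+(\theta s_1-s_2)^2+(s_3-\eta)^2\Bigl(1+\frac{2\eta}{s_3}\Bigr).
\end{equation}
Consequently,
\begin{equation}\label{eq:ineq}
L(p,q)\le s_1^2+s_2^2+s_3^2\qquad\text{whenever }p\le s_1\text{ and }q\le s_1s_2.
\end{equation}

First let $\det(F|c)=1$ and $n\in\mathbb S^2$. Let $s_1\ge s_2\ge s_3$ be the singular values of $B=\ell^{-1/2}(F|c)$, whose determinant is one. The map $B$ stretches lengths by at most $s_1$ and areas by at most $s_1s_2$. The map $\ell^{1/2}$ has singular values $r^{1/3},r^{-1/6},r^{-1/6}$, so it stretches lengths by at most $r^{1/3}$ and areas by at most $r^{1/6}$. Since $(F|c)=\ell^{1/2}B$, we obtain $p\le s_1$ and $q\le s_1s_2$. By (\ref{eq:ineq}) and (\ref{eq:We}), it follows that $\frac\mu2(L(p,q)-3)\le W_{2D}(F)$.

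Next take $(s_1,s_2,s_3)=(\bar p,\bar q/\bar p,1/\bar q)$. Then (\ref{eq:ineq}) and (\ref{eq:one}) give $\frac\mu2(L(p,q)-3)\le\Wm(F)$. We claim that equality holds for
\[
\theta=\bar q/\bar p^{\,2},\qquad\eta=1/\bar q.
\]
This pair is continuous in $F$, and it lies in $K$ because $\sqrt{\bar p}\le\bar q\le\bar p^{\,2}$. It makes the last two terms of (\ref{eq:identity}) vanish. Finally, (\ref{eq:table}) shows that $\theta=1$ whenever $p<\bar p$, and that $\theta=\eta^3$ whenever $q<\bar q$. So $L(p,q)=L(\bar p,\bar q)$, which proves the claim.

The upper bound on $\Wm$ is clear from the formula just proved, and the choice $\theta=\eta=1$ gives $\Wm\ge0$.
\end{proof}

\subsection{Step 3: Upper bound}

On $\mathcal R=\{0<\delta\le\lambda^2\}$, define the continuous map
\[
T(\lambda,\delta)=\bigl(\bar\lambda,\ \min\{\bar\delta,\lambda\bar\lambda\}\bigr)\in\mathcal R.
\]
Since $\delta\le\lambda^2\le\lambda\bar\lambda$, the point $T(\lambda,\delta)$ lies between $(\lambda,\delta)$ and $(\bar\lambda,\bar\delta)$. The least point of $\mathcal S$ above it is therefore again $(\bar\lambda,\bar\delta)$. As $\bar\delta\le\bar\lambda^2$, we get $T(T(\lambda,\delta))=(\bar\lambda,\bar\delta)$. By (\ref{eq:one}),
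\begin{equation}\label{eq:TT}
\Wm=\varphi\circ T\circ T\circ\Lambda\qquad\text{on matrices of rank two.}
\end{equation}
The next proposition realizes $T$ by a single lamination.

\begin{proposition}\label{prop:lam}
For every immersion $u$ there are immersions $u_\eps$, with $u_\eps-u\in C_c^\infty(\omega,\R^3)$ and $u_\eps\to u$ uniformly as $\eps\to0$, such that
\[
\int_\omega g(\Lambda(\nabla u_\eps))\to\int_\omega g(T(\Lambda(\nabla u)))\qquad\text{for every continuous }g:\mathcal R\to\R.
\]
\end{proposition}

\begin{proof}[Proof of Lemma \ref{lem:relax}]
Apply Proposition \ref{prop:lam} to $u$ with $g=\varphi\circ T$. By (\ref{eq:TT}), we obtain an immersion $u'$ with $|u'-u|<\eps/2$ and $\int_\omega\varphi(T(\Lambda(\nabla u')))<\int_\omega\Wm(\nabla u)+\eps/2$. Apply it again to $u'$, with $g=\varphi$, to obtain $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lam}]
Part 1. Let $F$ have rank two, and write
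\[
F=\lambda\,m_1\otimes f_1+(\delta/\lambda)\,m_2\otimes f_2
\]
with orthonormal bases $m_1,m_2,m_3$ of $\R^3$ and $f_1,f_2$ of $\R^2$. Let $(s,t)=T(\lambda,\delta)$, so that $\lambda\le s$ and $\delta\le t\le s\lambda$. We can then define real numbers $\xi,\zeta$ by
\[
\xi^2=(s^2-\lambda^2)\Bigl(1-\frac{t^2}{s^2\lambda^2}\Bigr),\qquad\zeta^2=\frac{t^2-\delta^2}{\lambda^2}.
\]
Put $a=\xi m_1+\zeta m_3$ and $f=f_2$. The component $\xi$ produces in-plane stripes, and $\zeta$ produces wrinkles. For $G_\tau=F+\tau a\otimes f$ we compute
\[
\delta(G_\tau)^2=\delta^2+\tau^2(t^2-\delta^2),\qquad|G_{\pm1}|^2=|F|^2+|a|^2=s^2+t^2/s^2.
\]
Two singular values are determined by their product and the sum of their squares, and $s\ge t/s$. Hence
\begin{equation}\label{eq:segment}
\Lambda(G_{\pm1})=T(\Lambda(F)),\qquad\delta(G_\tau)\ge\delta(F)\ \text{ for all }\tau,\qquad|a|^2\le2s^2.
\end{equation}

Part 2. Let $D$ range over those open squares of a grid of side $\eps$ that are contained in $\omega$. They exhaust $\omega$ in measure as $\eps\to0$. Let $F_D$ be the value of $\nabla u$ at the center of $D$, and let $a_D,f_D$ be the vectors of Part 1 for $F_D$. Choose $\psi_D\in C_c^\infty(D)$ such that
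\[
|\psi_D|\le\eps,\qquad\dist(\nabla\psi_D,[-f_D,f_D])\le\eps,\qquad|\{x\in D:\nabla\psi_D\ne\pm f_D\}|\le\eps|D|.
\]
For instance, take $\psi_D(x)=k^{-1}\chi(x)\,\sigma(kf_D\cdot x)$ with $k$ large. Here $\chi\in C_c^\infty(D,[0,1])$ equals $1$ on most of $D$, and $\sigma$ is a smooth periodic function with $|\sigma'|\le1$ everywhere and $|\sigma'|=1$ on most of a period. Define
\[
u_\eps=u+\sum_D\psi_D\,a_D.
\]

By (\ref{eq:segment}), the vectors $a_D$ are bounded independently of $D$ and $\eps$. So $u_\eps\to u$ uniformly. On each $D$, the gradient $\nabla u_\eps$ is within $O(\eps)$ of the segment $F_D+[-1,1]\,a_D\otimes f_D$, on which $\delta\ge\min_{\bar\omega}\delta(\nabla u)>0$. Off the squares it equals $\nabla u$. Hence, for small $\eps$, the map $u_\eps$ is an immersion and $\Lambda(\nabla u_\eps)$ takes values in a fixed compact subset of $\mathcal R$.

Outside a set whose measure tends to zero, we have $\nabla u_\eps=F_D\pm a_D\otimes f_D+O(\eps)$. By (\ref{eq:segment}) and the continuity of $T$, it follows that $\Lambda(\nabla u_\eps)\to T(\Lambda(\nabla u))$ in measure. Bounded convergence completes the proof.
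\end{proof}

\end{document}
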